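\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Excluding a long subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be any graph and let $S$ be any set of its edges. We characterize the graphs that do not contain, as a minor, the graph obtained from $H$ by replacing each edge of $S$ with a long path. They are the graphs whose vertices can be split so that every long path uses a new edge, while no $H$-minor uses new edges for all of $S$. The characterization comes from a property of all minor-closed classes: every member of the class has a splitting in which the new edges meet every long path and can be subdivided at will without leaving the class. The bound on the path length can be computed from the excluded minors, and in general it is at least exponential. When $H$ consists of $k$ parallel edges, the result reduces the exclusion of a theta graph with $k$ long paths to the question of which sets of $k$ edges lie in a bond.
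\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops, but parallel edges are allowed. We follow \cite{diestel} for standard terms.

We describe the graphs that do not contain a long subdivision of a fixed graph as a minor. For a graph $H$, a set $S\subseteq E(H)$, and a positive integer $t$, let $H_{S,t}$ be obtained from $H$ by replacing each edge of $S$ with a path of length $t$. If $H$ consists of three parallel edges and $S=E(H)$, then $H_{S,t}$ is the theta graph $\theta_{t,t,t}$. Ding and Marshall \cite{DM} determined the graphs without this minor for large $t$, and they did the same for $\theta_{1,2,t}$, $\theta_{2,2,t}$, $\theta_{1,t,t}$, and $\theta_{2,t,t}$. We treat every $H$ and every $S$.

Ding and Marshall present their work as one case of a general problem (P): given a class $\mathcal H$ of graphs, find all the minor-closed classes that omit some member of $\mathcal H$. Robertson and Seymour answered it for trees, grids, and complete graphs \cite{RS1,RS5,RS16}. Answers are also known for double paths \cite{ding}, wheels \cite{DDW}, ladders \cite{ladder}, and graphs on a surface \cite{TW}, and approximately for grids of bounded height \cite{rambaud}. A general framework is discussed in \cite{PPT}. Each of these theorems needed an argument adapted to its class. Here one argument handles all classes that arise from a graph by subdividing edges, whether or not the graph is planar.

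The structure is as follows. Start with a graph and a set $F$ of marked edges such that the unmarked edges form no long path and no $H$-minor uses marked edges for all of $S$. Then contract the marked edges. The graphs obtained have no long subdivision of $H$ at $S$, and every graph with no such subdivision is obtained in this way. The length $t$ affects only the bound on the unmarked paths.

Behind this lies a statement in which $H$ plays no role. In \emph{every} minor-closed class, each graph is a contraction of a graph with marked edges such that the unmarked edges form no long path and the marked edges can be subdivided freely within the class. So graphs without long paths, that is, graphs of bounded tree-depth, are all that keeps a minor-closed class from being generated by subdivision. Splitting vertices while controlling tree-width was studied by Markov and Shi \cite{MS}, but we are not aware of an earlier statement of this kind.

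Ding and Marshall observed that their theorem implies the theorem of Robertson and Chakravarti \cite{RC} on three edges in a common bond. Our result goes in the opposite direction, and it does so for any number of paths: the long subdivision problem reduces to the problem with marked edges. We should be clear about what remains. Excluding one marked minor is a condition that does not involve $t$, but we do not translate it into a geometric description for each $H$. For bonds, such descriptions can be found in \cite{RC,DM}, and an approximate one for plane graphs in \cite{BM}. Also, our bound on the path length is computable, but we have no formula for it.

Section 2 contains the formal statements. Section 3 shows that a long path can always be lengthened, by a short argument from the labelled form of the Graph Minor Theorem. Section 4 proves a rerouting lemma for flat walls, and Section 5 uses it to make the bound computable. Section 6 gives two examples and an exponential lower bound. Section 7 proves the main theorems.

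\section{Statement of the main theorems}

A \emph{model} of $H$ in $G$ assigns disjoint connected subgraphs of $G$, called \emph{branch sets}, to the vertices of $H$. It also assigns distinct edges of $G$ to the edges of $H$, so that the edge \emph{representing} $uv$ joins the branch sets of $u$ and $v$. Thus $H$ is a minor of $G$ exactly when it has a model in $G$. A minor-closed class of simple graphs is identified with the class of all graphs whose simplifications belong to it.

To \emph{split} a vertex $v$ is to replace it with two vertices $v',v''$ joined by a \emph{new edge}, and to give each edge at $v$ to one of $v',v''$. The split \emph{separates} two edges if one goes to $v'$ and the other to $v''$. Subdividing an edge is a special case.

An \emph{expansion} of $G$ is a pair $(G',F)$, where $G'$ is obtained from $G$ by a sequence of splits and $F$ is the set of new edges. So $G=G'/F$ and $E(G')\setminus F=E(G)$. The expansion is \emph{$s$-short} if $G'\setminus F$ has no path of length $s$. It is \emph{free} in a class $\mathcal G$ if $\mathcal G$ contains $G'$ and every graph obtained from $G'$ by replacing edges of $F$ with paths.

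\begin{theorem}\label{thm:free}
For every minor-closed class $\mathcal G$ there is an integer $s$ such that every graph in $\mathcal G$ has an $s$-short expansion that is free in $\mathcal G$. Such an integer can be computed from the excluded minors of $\mathcal G$.
\end{theorem}

We say that $(G',F)$ \emph{contains} $(H,S)$ if $H$ has a model in $G'$ in which every edge of $S$ is represented by an edge of $F$. Let $\Phi(H,S,s)$ be the class of graphs having an $s$-short expansion that does not contain $(H,S)$.

\begin{theorem}\label{thm:main}
Let $H$ be a graph and let $S\subseteq E(H)$. No graph in $\Phi(H,S,s)$ has an $H_{S,s}$-minor. Conversely, there is a computable function $s(H,t)$ such that every graph with no $H_{S,t}$-minor belongs to $\Phi(H,S,s(H,t))$.
\end{theorem}

In the language of problem (P), this reads as follows.

\begin{corollary}
Let $\mathcal G$ be a minor-closed class.

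$(a)$ $\mathcal G$ omits $H_{S,t}$ for some $t$ if and only if $\mathcal G\subseteq\Phi(H,S,s)$ for some $s$.

$(b)$ If $\mathcal H$ is any class closed under subdividing edges, then $\mathcal G\not\supseteq\mathcal H$ if and only if $\mathcal G\subseteq\Phi(H,E(H),s)$ for some $H\in\mathcal H$ and some $s$.
\end{corollary}

\begin{proof}
Part (a) is immediate from Theorem \ref{thm:main}. For (b), note that $\mathcal G$ omits a member of $\mathcal H$ if and only if it omits $H_{E(H),t}$ for some $H\in\mathcal H$ and some $t$.
\end{proof}

Let $\theta^k_t$ consist of two vertices joined by $k$ independent paths of length $t$. The case $k=3$ of the next corollary concerns the graphs studied in \cite{DM}.

\begin{corollary}
Let $k\ge2$. A minor-closed class omits $\theta^k_t$ for some $t$ if and only if, for some $s$, each of its graphs has an $s$-short expansion $(G',F)$ in which no bond of $G'$ contains $k$ edges of $F$.
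\end{corollary}

\begin{proof}
Let $H$ consist of $k$ parallel edges. Then $(G',F)$ contains $(H,E(H))$ if and only if $k$ edges of $F$ join two disjoint connected subgraphs of $G'$. Two such subgraphs can be enlarged until they partition the vertex set of their component, so this happens exactly when some bond contains $k$ edges of $F$.
\end{proof}

\section{Rigid paths}

Throughout this section $\mathcal G$ is a minor-closed class. Let $P$ be a path in a graph $G\in\mathcal G$. A \emph{split along} $P$ is a split of an inner vertex of $P$ that separates the two edges of $P$ at that vertex. It turns $P$ into a path with one more edge. We call $P$ \emph{rigid} if no split along $P$ produces a graph in $\mathcal G$. Every subpath of a rigid path is rigid.

We use the following form of the Graph Minor Theorem.

\begin{lemma}[\cite{RS23}, (1.7)]\label{lem:gmt}
Let $G_1,G_2,\dots$ be graphs whose edges are coloured from one finite set. Then there are $i<j$ and a model of $G_i$ in $G_j$ in which every edge is represented by an edge of the same colour.
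\end{lemma}

\begin{lemma}\label{lem:rigid}
There is an integer $s\ge2$ such that no graph in $\mathcal G$ has a rigid path of length $s$.
\end{lemma}

\begin{proof}
Suppose not. For each $i\ge2$, let $P_i$ be a rigid path of length $i$ in a graph $G_i\in\mathcal G$. Colour $G_i$ with four colours: one for the first edge of $P_i$, one for its last edge, one for its other edges, and one for the edges outside $P_i$. Take $i<j$ and a model as in Lemma \ref{lem:gmt}. Write $\eta(v)$ for the branch set of a vertex $v$ and $\eta(e)$ for the edge representing $e$. We may assume that each branch set is a tree.

Let $v$ be an inner vertex of $P_i$ and let $e,f$ be the edges of $P_i$ at $v$. Suppose that $\eta(e)$ and $\eta(f)$ have different ends in $\eta(v)$, and let $g$ be an edge of the path in $\eta(v)$ between these ends. Delete everything that is not in the model, and contract all edges of the branch sets except $g$. The result is obtained from $G_i$ by a split along $P_i$, and it is a minor of $G_j$. This contradicts the rigidity of $P_i$.

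Hence $\eta(e)$ and $\eta(f)$ have the same end in $\eta(v)$, for every inner vertex $v$. So the edges representing $P_i$ form a path of length $i$. By the choice of colours, this path is contained in $P_j$ and includes the first and last edges of $P_j$. Therefore $i=j$, a contradiction.
\end{proof}

Lemma \ref{lem:rigid} adds only one edge to a path. By repeating it we obtain a split whose new edge can be made as long as we wish.

\begin{lemma}\label{lem:long}
Suppose that no graph in $\mathcal G$ has a rigid path of length $s$. Let $P$ be a path of length $s$ in $G\in\mathcal G$, and let $n\ge1$. Then there is a split along $P$ such that replacing the new edge with a path of length $n$ gives a graph in $\mathcal G$.
\end{lemma}

\begin{proof}
No path of length at least $s$ is rigid. So we can split along $P$, then split along the resulting path, and so on, without ever leaving $\mathcal G$. The ends of $P$ are never split, and all new edges lie on the current path. Thus at every stage each inner vertex $v$ of $P$ has become a subpath $R_v$ of the current path. The two edges of $P$ at $v$ are attached to the two ends of $R_v$.

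Let $\Delta$ be the maximum degree of $G$. After $sn\Delta$ splits, some $R_v$ has at least $n\Delta$ edges. At most $\Delta$ vertices of $R_v$ are incident with edges of $G$, and they include its ends. So $R_v$ has a subpath of length $n$ whose inner vertices have degree two in the current graph. Contracting all the other new edges gives the required graph.
\end{proof}

The first sentence of Theorem \ref{thm:free} needs nothing more. A reader who is not concerned with computability can go directly to Sections 6 and 7.

\section{Rerouting in a flat wall}

In this section and the next, $\mathcal X$ is a finite nonempty set of graphs, and a graph is \emph{bad} if it has a minor in $\mathcal X$. We show that the essential parts of a minor can be moved out of a region of a flat wall, provided that everything in the region is repeated elsewhere. This is a variant of the irrelevant vertex method of Robertson and Seymour \cite{RS13}; see also \cite{BST,PPTW}. We need the repetitions to be allowed anywhere in the wall, so we include a proof.

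Let $A\subseteq V(G)$. A \emph{picture} of $(G,A)$ consists of a bipartite graph $\Gamma$ drawn in a closed disc, together with a decomposition of $G$. The two sides of $\Gamma$ are called \emph{nodes} and \emph{cells}. The nodes are vertices of $G-A$, and each cell lies in the interior of the disc and has at most three neighbours. The graph $G$ is the union of edge-disjoint subgraphs $G_0$ and $G_c$, one for each cell $c$, and the following hold.

\begin{itemize}
\item[(P1)] Each of these subgraphs contains $A$. The nodes in $G_c$ are the neighbours of $c$, and the nodes in $G_0$ are those on the boundary of the disc. Every vertex that is neither a node nor in $A$ lies in only one of the subgraphs.
\item[(P2)] Any two neighbours of a cell $c$ are joined by a path in $G_c-A$ that contains no other node.
\item[(P3)] The neighbours of a cell $c$ are joined to the boundary of the disc by disjoint paths of $\Gamma-c$.
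\end{itemize}

\begin{lemma}[Flat Wall Theorem \cite{RS13,KTW}]\label{lem:flat}
There are computable functions $a(h)$ and $w(h,r)$ with the following property. If $G$ has no $K_h$-minor and has tree-width at least $w(h,r)$, then for some set $A$ of at most $a(h)$ vertices, $(G,A)$ has a picture in which $\Gamma$ contains an $r$-wall.
\end{lemma}

This form is taken from \cite{SST,BST}. In the terms used there, $\Gamma$ is the leveling of a regular flatness pair, and (P2) and (P3) hold because the rendition is tight. Each edge at $A$ is placed in any one of the subgraphs that contain its ends.

Paths are \emph{internally disjoint} if they have no common edge and no inner vertex of one lies on another. Paths of length zero are allowed.

\begin{lemma}[\cite{RS22}, (3.1)]\label{lem:insul}
There is a computable function $f_{\ref{lem:insul}}(k)$ with the following property. Suppose that a subgraph of a graph $J$ is drawn in a closed disc and meets the rest of $J$ only on the boundary. Let $x$ be a vertex surrounded by $f_{\ref{lem:insul}}(k)$ disjoint cycles of this drawing. Suppose that we are given at most $k$ internally disjoint paths of $J$, none of which has an end on or inside these cycles. Then $J-x$ has internally disjoint paths with the same ends.
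\end{lemma}

The result in \cite{RS22} concerns disjoint paths. The version above follows by subdividing the edges at the ends and making one copy of each end for each of its paths. The function is computable by \cite{KW}.

Fix a picture containing a wall $W$. We may assume that the bricks of $W$ bound its inner faces. Identify the disc bounded by the outer cycle of $W$ with a region of the plane in which the bricks are unit squares laid in rows. Distances are measured in the maximum norm, and a \emph{square} is a ball in this norm. Adjacent vertices of $\Gamma$ in this region are at distance at most $1$. Every point at distance more than $r+3$ from the outer cycle is surrounded by $r$ disjoint cycles of $W$ that stay within distance $r+3$ of it.

The \emph{roots} of $G_c$ are the vertices of $A$, in a fixed order, followed by the neighbours of $c$ in clockwise order. Two cells $c,c'$ have the same \emph{type} if the clockwise orders can be started so that the following holds: for every graph $K$ glued on along the roots, $K\cup G_c$ is bad if and only if $K\cup G_{c'}$ is bad. The type is determined by the rooted minors of $G_c$ of bounded size, that is, by its folio \cite{RS13}. Hence the number of types is bounded by a computable function of $\mathcal X$ and $|A|$.

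\begin{lemma}\label{lem:move}
There is a computable function $f_{\ref{lem:move}}(\mathcal X,a)$ such that the following holds whenever $|A|\le a$ and $d=f_{\ref{lem:move}}(\mathcal X,a)$. Let $Q\subset Q^+$ be squares centred at a cell $c_0$ whose radii differ by $d$, with $Q^+$ at distance at least $3d^2$ from the outer cycle of $W$. Suppose that for every cell in $Q^+$ there are $d$ cells of the same type inside $W$ that are at distance at least $d$ from each other, from $Q^+$, and from the outer cycle.

If $G$ is bad, then it remains bad after we delete all edges of $G_{c_0}$ and, for every cell $c$ in $Q$, all edges of $G_c$ incident with $A$.
\end{lemma}

\begin{proof}
In this proof, \emph{bounded} means bounded by a computable function of $\mathcal X$ and $a$.

We first translate the minor into a drawing. Let $M$ be a minimal bad subgraph of $G$. It is the union of a bounded number of internally disjoint paths, chosen so that every system of internally disjoint paths with the same ends forms a bad graph. Call these ends \emph{terminals}. We may assume that every vertex of $A\cap V(M)$ is a terminal.

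A cell $c$ is \emph{active} if $G_c$ contains an edge of $M$ incident with a terminal, or contains a terminal that is neither a node nor in $A$. A node is \emph{active} if it is a terminal or is adjacent to an active cell. The number of active vertices is bounded. If a cell $c$ is not active, then the edges of $M$ in $G_c$, if there are any, form a single path between two nodes. By (P2) we may assume that this path contains no third node.

Let $J=G_0\cup\Gamma$. Let $L$ be the subgraph of $J$ formed by $M\cap G_0$, the active vertices, all edges at active cells, and the two edges at $c$ corresponding to each path just mentioned. Then $L$ is the union of a bounded number of internally disjoint paths, whose ends are active vertices or terminals in $G_0$. It \emph{encodes} a bad graph, obtained by deleting each active cell $c$ and gluing in $G_c$ at its former neighbours and at $A$. The encoded graph remains bad if the paths are rerouted or if nodes are split. Let $k$ be a bound on the number of paths and on the number of active vertices that remains valid when active nodes are split into vertices of degree at most three. Set
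\[
r=f_{\ref{lem:insul}}(k),\qquad \rho=r+5,\qquad \lambda=10k\rho,\qquad d=10k\lambda .
\]

Next we choose what to move and where to put it. Since $d>2k\lambda$, there is a square $R$ centred at $c_0$, with $Q\subseteq R\subseteq Q^+$, whose boundary is at distance more than $\lambda$ from every active vertex. The active vertices in $R$ are called \emph{inner}, and the others \emph{outer}. Split each inner node, respecting the drawing of $L$, into vertices of degree at most three.

For each inner vertex $z$ choose a \emph{mark} $z'$ as follows. If $z$ is a cell, then $z'$ is a cell of the same type. Otherwise $z'$ is a vertex of degree three in $W$. In both cases there are $d$ candidates that are at distance at least $d$ from each other, from $Q^+$, and from the outer cycle. An outer active vertex or an earlier mark is within distance $\lambda$ of at most one candidate. So we can choose the marks at distance more than $\lambda$ from each other and from all outer active vertices.

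Let $D_z$ be the square of radius $2\rho$ centred at $z'$. By (P3), or by using $W$, the drawing of $\Gamma$ contains a subdivided star $T_z$ in $D_z$ with centre $z'$. It has one leg for each edge of $L$ at $z$, and it meets the boundary of $D_z$ exactly at the ends of its legs.

Consider the squares of radius $2\rho$ around the outer active vertices. Each component of their union has diameter at most $4k\rho$, and the marks and the boundary of $R$ are much farther than this from every component. Hence $R$ can be joined to all the squares $D_z$ by disjoint arcs that avoid this union, stay at distance $2\rho$ from the outer cycle, and meet $R$ and the squares $D_z$ only at their ends. A thin neighbourhood of $R$, the arcs, and the squares $D_z$ is a closed disc $O$. Every point of $O$ outside the interiors of the squares $D_z$ is at distance at least $2\rho-1$ from the marks, the outer active vertices, and the outer cycle.

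Now we move the inner vertices. There is a homeomorphism of $O$, fixing its boundary, that takes a small disc around each inner vertex $z$ onto $D_z$ and takes the part of $L$ in this small disc onto $T_z$. When $z$ is a cell, we can make the legs correspond as the roots do in the definition of type, because both are listed clockwise. Let $L'$ be the image of $L$. It lies in $J$ outside $O$ and inside each $D_z$. After a small perturbation, the remainder of $L'$ meets $\Gamma$ in finitely many points. Let $J'$ be the union of $J$ and $L'$, with these points made into vertices.

Delete from $J'$ and $L'$ the outer active cells and the marks that are cells. What is left of $L'$ is a system of at most $k$ internally disjoint paths. Each end lies in $G_0$, or is equal or adjacent in $\Gamma$ to a mark or an outer active vertex. Consider an edge of $J'$ that is not part of an edge of $J$, and subdivide it with a vertex $x$. Then $x$ lies in $O$ and outside the interiors of the squares $D_z$. So it is surrounded by $r$ disjoint cycles of $W$ with no end and no deleted cell on or inside them. By Lemma \ref{lem:insul} the paths can be rerouted to avoid this edge, and we delete it. The cycles of $W$ are not affected, so we can remove all such edges in turn. Finally, one more application of Lemma \ref{lem:insul} makes the paths avoid $c_0$. They are now paths of $J$.

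It remains to return to $G$. By (P2), each passage of a path through a cell $c$ can be replaced with a path in $G_c-A$. If the mark of an inner node is a cell $c$, then (P2) also gives a connected subgraph of $G_c-A$ whose nodes are those on the legs, and this subgraph takes the place of the node. Glue in $G_c$ for each outer active cell $c$. For each inner cell $z$, glue in a copy of $G_z$ at $A$ and the neighbours of $z'$. The resulting graph is bad. Since $z$ and $z'$ have the same type, we can replace these copies, one at a time, with the graphs $G_{z'}$, and the graph stays bad. It is now a subgraph of $G$. The marks and the outer active cells lie outside $Q$, so this subgraph uses none of the edges listed in the lemma.
\end{proof}

\section{Computing the bound}

Let $\mathcal G$ be the class of graphs that are not bad. To compute the integer in Lemma \ref{lem:rigid}, we show that rigid paths can be looked for in graphs of bounded tree-width. This is the strategy used in \cite{AGK} to compute excluded minors. The difficulty here is that rigidity refers to all splits of a vertex. A vertex of $P$ may have many neighbours in a flat wall, and a split may treat the neighbours near any proposed irrelevant edge in an exceptional way. We get around this by comparing the given split with a second one.

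\begin{lemma}\label{lem:tw}
There is a computable function $f_{\ref{lem:tw}}(\mathcal X,s)$ such that, if some graph in $\mathcal G$ has a rigid path of length $s$, then so does a graph in $\mathcal G$ of tree-width at most $f_{\ref{lem:tw}}(\mathcal X,s)$.
\end{lemma}

\begin{proof}
Let $P$ be a rigid path of length $s$ in $G\in\mathcal G$, with $|E(G)|$ as small as possible. Choose $h$ so that $K_h$ is bad. Suppose that the tree-width of $G$ is large enough to supply the wall used below; all the quantities involved are computable from $\mathcal X$ and $s$. Apply Lemma \ref{lem:flat} to $G-V(P)$ and add $V(P)$ to the set $A$. We get a picture of $(G,A)$ with a large wall $W$, where $V(P)\subseteq A$ and $|A|\le a(h)+s+1$. We put all edges with both ends in $A$ into $G_0$.

For a split $\sigma$ of a vertex $v\in V(P)$, let $G^\sigma$ be the resulting graph. It has a picture with the same $\Gamma$, in which $v$ is replaced in $A$ by $v'$ and $v''$ and the new edge belongs to $G_0$. The type of a cell $c$ in this picture, its \emph{$\sigma$-type}, depends only on how $\sigma$ divides the edges of $G_c$ at $v$. The \emph{profile} of $c$ lists, for each $v\in V(P)$, the set of all types that $c$ takes under splits of $v$. Let $\tau$ bound the number of types, let $\pi$ bound the number of profiles, and let $d=f_{\ref{lem:move}}(\mathcal X,a(h)+s+2)$.

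Put $\ell=\tau(2d+2)+2$. Take $\pi d\tau+1$ squares of radius $\ell d$, each centred at a cell on $W$, at distance at least $d$ from each other and at least $3d^2$ from the outer cycle. Call a profile \emph{rare} if it occurs in at most $d\tau$ of these squares. One of the squares, say $Q^*$, contains no cell with a rare profile. Let $c_0$ be its centre. By (P2), $G_{c_0}-A$ has an edge $e$. We show that $P$ is rigid in $G\setminus e$, which contradicts the choice of $G$.

Let $\sigma$ be any split along $P$, say of $v$. We must show that $G^\sigma\setminus e$ is bad. Call a type \emph{common} if it is the $\sigma$-type of cells in at least $d$ of the squares other than $Q^*$. For each cell $c$ in $Q^*$, cells with the same profile occur in $d\tau$ other squares, and $d$ of those cells have the same $\sigma$-type. This type appears in the profile of $c$. Hence the edges of $G_c$ at $v$ can be divided so that $c$ has a common type.

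For $1\le j\le\ell$, let $Q_j$ be the square of radius $jd$ centred at $c_0$, and consider the $\ell-1$ annuli $Q_{j+1}\setminus Q_j$. For each $\sigma$-type, cross out the $2d+2$ outermost annuli in which it occurs, or all of them if there are fewer. Some annulus $Q_{j+1}\setminus Q_j$ is not crossed out. Each $\sigma$-type in it occurs in $2d+2$ annuli farther out. Taking every second one of these, we find $d$ cells of that type at distance at least $d$ from each other and from $Q_{j+1}$.

Define a split $\sigma'$ of $v$ by changing $\sigma$ only within the cells in $Q_j$, so that each of these cells has a common type. The edges of $P$ lie in $G_0$, so $\sigma'$ is again a split along $P$. Since $P$ is rigid in $G$, the graph $G^{\sigma'}$ is bad. All the repeated cells found in the last two paragraphs lie outside $Q_j$, so their types have not changed. Therefore Lemma \ref{lem:move} applies to $G^{\sigma'}$ with $Q=Q_j$ and $Q^+=Q_{j+1}$. It gives a bad subgraph that uses neither $e$ nor any edge on which $\sigma$ and $\sigma'$ differ. This is a subgraph of $G^\sigma\setminus e$, as required.
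\end{proof}

\begin{lemma}\label{lem:compute}
An integer $s$ as in Lemma \ref{lem:rigid} can be computed from $\mathcal X$.
\end{lemma}

\begin{proof}
A split is specified by a vertex and a set of edges. So, for fixed $s$, the statement that a graph belongs to $\mathcal G$ and has a rigid path of length $s$ can be written in monadic second-order logic with quantification over sets of edges. It is decidable whether such a sentence holds in some graph of tree-width at most a given number \cite{courcelle}. By Lemma \ref{lem:tw}, we can therefore decide whether any graph in $\mathcal G$ has a rigid path of length $s$. Test $s=2,3,\dots$ in turn until the answer is no. The search ends by Lemma \ref{lem:rigid}.
\end{proof}

\section{Examples and a lower bound}

We first show how Theorem \ref{thm:main} works in a case where the marked problem is easy. Let $H$ consist of three parallel edges and let $S$ contain two of them, so that $H_{S,t}=\theta_{1,t,t}$. An expansion $(G',F)$ contains $(H,S)$ exactly when two edges of $F$ lie in a bond of size at least three. Any two edges of a block lie in a common bond, and no bond properly contains another. So $(G',F)$ avoids $(H,S)$ exactly when every two edges of $F$ in the same block form a bond. A block with at least two edges of $F$ is then a ring of pieces without long paths, joined by the edges of $F$. This is the structure found in \cite[Theorem 6.3]{DM}.

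Next, splits cannot be replaced by subdivisions in Theorem \ref{thm:free}. Let $G$ have vertices $v_1,\dots,v_n$, with $v_iv_j$ an edge when $1\le|i-j|\le2$. This graph is outerplanar. Each edge of the long path $v_2v_3\dots v_{n-1}$ lies in two triangles, so subdividing any of them creates a $K_{2,3}$.

Finally, the function in Theorem \ref{thm:main} cannot be polynomial in $t$, even if only one edge is subdivided.

\begin{theorem}
Let $H$ consist of two disjoint copies of $K_7$ and a matching $\{f_1,f_2,f_3\}$ between them, and let $S=\{f_1\}$. For every $d\ge1$ there is a graph with no $H_{S,2d+1}$-minor that belongs to $\Phi(H,S,s)$ only if $s\ge2^d-1$.
\end{theorem}

\begin{proof}
Let $T$ be the tree in which every non-leaf has degree three and all leaves are at distance $d$ from a central vertex. For each $x\in V(T)$ take a set $Z_x$ of three vertices, and for each edge $xy$ of $T$ join $Z_x$ completely to $Z_y$. For each leaf $x$, extend $Z_x$ to a copy $K^x$ of $K_7$ using four new vertices. Call the resulting graph $G$.

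Suppose that $G$ has a model of $H_{S,t}$. The graph $G$ has a tree-decomposition whose bags are the cliques $K^x$ and sets of at most six vertices. The seven branch sets of a $K_7$ all meet one bag. Hence there are distinct leaves $x,y$ such that each branch set of the first $K_7$ contains exactly one vertex of $K^x$, and likewise for the second $K_7$ and $K^y$. The model then gives three disjoint paths from $K^x$ to $K^y$ that meet these cliques only at their ends, and one of the paths has length at least $t$. For each $z$ on the path of $T$ from $x$ to $y$, each of the three paths must meet $Z_z$, so each meets it exactly once. A path that visited any other set $Z_{z'}$ would meet one of these sets twice. So all three paths have length at most $2d$, and $t\le2d$.

Now let $(G',F)$ be an expansion of $G$ that does not contain $(H,S)$. Let $z$ be a non-leaf of $T$ and let $v\in Z_z$. We claim that the nine edges of $G$ at $v$ have a common end in $G'$. They fall into three groups, one for each neighbour of $z$. If the claim fails, then two edges from different groups have different ends in the tree of $G'$ that replaces $v$. These two edges lie on one of three disjoint paths of $G$ joining two cliques $K^x$ and $K^y$. In $G'$ the corresponding path uses an edge of $F$, and we can let this edge represent $f_1$. So $(G',F)$ contains $(H,S)$, a contradiction.

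Thus every path of $G$ within the sets $Z_z$ of non-leaves is also a path of $G'\setminus F$. Root $T$ at its centre. If $z$ is at distance $j\ge1$ from the leaves below it, then there is such a path with at least $2^j-1$ vertices that has both ends in $Z_z$ and uses only the subtree at $z$. For $j=1$ take one vertex. For $j\ge2$ take such paths for two children of $z$ and string them between the three vertices of $Z_z$. With $j=d$ we obtain a path of length at least $2^d-2$. So $(G',F)$ is $s$-short only if $s\ge2^d-1$.
\end{proof}

\section{Proving the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $s$ be as in Lemma \ref{lem:rigid}. If $\mathcal G$ is the class of all graphs, we can take $s=2$. Otherwise $s$ can be computed from the excluded minors by Lemma \ref{lem:compute}.

Let $G\in\mathcal G$. The expansion $(G,\emptyset)$ is free in $\mathcal G$. Among all free expansions $(G',F)$ of $G$, choose one that minimizes
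\[
\sum_{v\in V(G')}\binom{d_{G'\setminus F}(v)}{2}.
\]
We claim that it is $s$-short. Suppose that $G'\setminus F$ has a path $P$ of length $s$.

For $n\ge1$, let $G'_n$ be obtained from $G'$ by replacing each edge of $F$ with a path of length $n$. Then $G'_n\in\mathcal G$, and $P$ is a path of $G'_n$. By Lemma \ref{lem:long}, there is a split of $G'_n$ along $P$ such that replacing the new edge with a path of length $n$ gives a graph in $\mathcal G$. The split vertex lies on $P$, and its edges in $G'_n$ correspond to its edges in $G'$. So this split corresponds to a split of $G'$ along $P$.

There are only finitely many splits of $G'$, so one of them occurs for infinitely many $n$. Let $(G'',F'')$ be the expansion of $G$ that it produces. For infinitely many $n$, replacing every edge of $F''$ with a path of length $n$ gives a graph in $\mathcal G$. Since $\mathcal G$ is minor-closed, $(G'',F'')$ is free. But the split separates two edges of $P$, so the displayed sum is smaller for $(G'',F'')$. This contradiction proves the claim.
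\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(G',F)$ be an $s$-short expansion of $G$, and suppose that $G$ has an $H_{S,s}$-minor. Then $G'$ has a model of $H_{S,s}$. For each edge $uv\in S$, this model gives a path $P_{uv}$ of length at least $s$ from the branch set of $u$ to the branch set of $v$. The inner vertices of $P_{uv}$ lie in the branch sets of the vertices that subdivide $uv$. Since the expansion is $s$-short, $P_{uv}$ contains an edge of $F$. Let this edge represent $uv$, and add the two remaining parts of $P_{uv}$ to the branch sets of $u$ and $v$. Doing this for all edges of $S$ shows that $(G',F)$ contains $(H,S)$. Hence no graph in $\Phi(H,S,s)$ has an $H_{S,s}$-minor.

Conversely, let $\mathcal G$ be the class of graphs with no $H_{S,t}$-minor. Let $s(H,t)$ be the largest of the integers computed by Theorem \ref{thm:free} for the finitely many choices of $S$. Every $G\in\mathcal G$ has an $s(H,t)$-short expansion $(G',F)$ that is free in $\mathcal G$. If this expansion contained $(H,S)$, then replacing each edge of $F$ with a path of length $t$ would give a graph in $\mathcal G$ with an $H_{S,t}$-minor. This is impossible, so $G\in\Phi(H,S,s(H,t))$.
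\end{proof}

\begin{thebibliography}{99}

\bibitem{AGK} I. Adler, M. Grohe, and S. Kreutzer, Computing excluded minors, \emph{Proc. 19th ACM-SIAM Symposium on Discrete Algorithms} (2008), 641--650.

\bibitem{BST} J. Baste, I. Sau, and D. M. Thilikos, Hitting minors on bounded treewidth graphs. IV. An optimal algorithm, \emph{SIAM J. Comput.} 52 (2023), 865--912.

\bibitem{BM} T. B\"ohme and B. Mohar, Labeled $K_{2,t}$ minors in plane graphs, \emph{J. Combin. Theory Ser. B} 84 (2002), 291--300.

\bibitem{courcelle} B. Courcelle, The monadic second-order logic of graphs. I. Recognizable sets of finite graphs, \emph{Inform. and Comput.} 85 (1990), 12--75.

\bibitem{diestel} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{ding} G. Ding, Excluding a long double path minor, \emph{J. Combin. Theory Ser. B} 66 (1996), 11--23.

\bibitem{DDW} G. Ding, S. Dziobiak, and H. Wu, Large $W_k$- or $K_{3,t}$-minors in 3-connected graphs, \emph{J. Graph Theory} 82 (2016), 207--217.

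\bibitem{DM} G. Ding and E. Marshall, Excluding a large theta graph, arXiv:1609.01221.

\bibitem{ladder} T. Huynh, G. Joret, P. Micek, M. T. Seweryn, and P. Wollan, Excluding a ladder, \emph{Combinatorica} 42 (2022), 405--432.

\bibitem{KTW} K. Kawarabayashi, R. Thomas, and P. Wollan, A new proof of the flat wall theorem, \emph{J. Combin. Theory Ser. B} 129 (2018), 204--238.

\bibitem{KW} K. Kawarabayashi and P. Wollan, A shorter proof of the graph minor algorithm: the unique linkage theorem, \emph{Proc. 42nd ACM Symposium on Theory of Computing} (2010), 687--694.

\bibitem{MS} I. L. Markov and Y. Shi, Constant-degree graph expansions that preserve treewidth, \emph{Algorithmica} 59 (2011), 461--470.

\bibitem{PPT} C. Paul, E. Protopapas, and D. M. Thilikos, Graph parameters, universal obstructions, and WQO, arXiv:2304.03688.

\bibitem{PPTW} C. Paul, E. Protopapas, D. M. Thilikos, and S. Wiederrecht, The local structure theorem for graph minors with finite index, arXiv:2507.02769.

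\bibitem{rambaud} C. Rambaud, Excluding a rectangular grid, arXiv:2501.11617.

\bibitem{RC} N. Robertson and K. Chakravarti, Covering three edges with a bond in a nonseparable graph, \emph{Ann. Discrete Math.} 8 (1980), 247.

\bibitem{RS1} N. Robertson and P. D. Seymour, Graph minors. I. Excluding a forest, \emph{J. Combin. Theory Ser. B} 35 (1983), 39--61.

\bibitem{RS5} N. Robertson and P. D. Seymour, Graph minors. V. Excluding a planar graph, \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

\bibitem{RS13} N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, \emph{J. Combin. Theory Ser. B} 63 (1995), 65--110.

\bibitem{RS16} N. Robertson and P. D. Seymour, Graph minors. XVI. Excluding a non-planar graph, \emph{J. Combin. Theory Ser. B} 89 (2003), 43--76.

\bibitem{RS22} N. Robertson and P. D. Seymour, Graph minors. XXII. Irrelevant vertices in linkage problems, \emph{J. Combin. Theory Ser. B} 102 (2012), 530--563.

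\bibitem{RS23} N. Robertson and P. D. Seymour, Graph minors. XXIII. Nash-Williams' immersion conjecture, \emph{J. Combin. Theory Ser. B} 100 (2010), 181--205.

\bibitem{SST} I. Sau, G. Stamoulis, and D. M. Thilikos, A more accurate view of the Flat Wall Theorem, \emph{J. Graph Theory} 107 (2024), 263--297.

\bibitem{TW} D. M. Thilikos and S. Wiederrecht, Excluding surfaces as minors in graphs, arXiv:2601.19230.

\end{thebibliography}

\end{document}
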